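\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Concavity in sequential composite testing]
{A short proof of concavity and time monotonicity in Bayesian sequential
composite testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ekstr\"om and Wang proved that the cost of sequentially testing a one-sided
hypothesis in an exponential family is concave in the posterior probability of
the hypothesis, whatever the prior. We give a short proof, based on the fact
that a mixture of posterior distributions has a convex density with respect to
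any posterior from the same or a later time. The posterior is never
differentiated. The same argument shows that the posterior concentrates around
the threshold and that the cost is non-decreasing in time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be an unknown real parameter with prior distribution $\mu$. Given
$\Theta$, let $X_1,X_2,\dots$ be independent draws from the member of a natural
exponential family indexed by $\Theta$. A statistician pays $c>0$ for each draw
and must eventually choose between
\[
H_0:\ \Theta\le\theta_0\qquad\text{and}\qquad H_1:\ \Theta>\theta_0 .
\]
The aim is to minimise the probability of a wrong choice plus the expected
payment. If $\Pi_n:=\P(\Theta>\theta_0\mid X_1,\dots,X_n)$, then the best choice
at time $n$ is wrong with conditional probability $g(\Pi_n)$, where
$g(\pi):=\pi\wedge(1-\pi)$. The minimal remaining cost at time $n$, when
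$\Pi_n=\pi$, is therefore
\begin{equation}\label{V}
V(n,\pi)=\inf_\tau\E_{n,\pi}\big[g(\Pi_{n+\tau})+c\tau\big].
\end{equation}
The notation is made precise in Section~\ref{embedding}.

For a two-point prior, the posterior distribution is affine in $\pi$. The
function $V(n,\cdot)$ is then an infimum of affine functions, hence concave. For
a general prior this reasoning fails, since $\pi$ also affects how the mass is
distributed within each hypothesis. The main theorem of Ekstr\"om and Wang
\cite[Theorem~3.3]{EW} says that $V(n,\cdot)$ is concave nevertheless.

\subsection{Literature review}
The theory for two simple hypotheses goes back to \cite{WW}; see also
\cite[Chapter~4]{Shi}. For composite hypotheses in an exponential family, Sobel
\cite{So} described Bayes tests by two stopping boundaries, and his results were
extended in \cite{BCS}. The posterior probability is used as state variable in
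\cite{EV}, where concavity and time monotonicity are obtained for a Brownian
motion with unknown drift.

In \cite{EW}, concavity is proved by differentiating
$\E_{n,\pi}[f(\Pi_{n+1})]$ twice in $\pi$, for smooth concave $f$. This involves
computing the second derivative of the implicitly parametrised posterior density
and locating the sign changes of a quadratic polynomial. A separate argument
shows that the posterior concentrates around $\theta_0$
\cite[Theorem~4.1]{EW}. Monotonicity of $V$ in $n$ is proved under further
hypotheses \cite[Theorems~5.2 and~5.3]{EW} and conjectured in general.

Bayraktar and Wang \cite{BW} recently established the convex order comparison
behind that conjecture, under local moment conditions, and gave a second proof
of preservation of convexity. They treat the posterior mean of a general
non-decreasing function of $\Theta$, an extension not considered here. Their
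method is to interpolate time, differentiate the posterior once in time and
twice in space, and apply a covariance inequality derived from the FKG
inequality for multivariate totally positive measures.

\subsection{Our contribution}
We give an elementary proof of one inequality, \eqref{main} below, which
contains both concavity and time monotonicity. The idea is to compare the
posterior at $(n,\pi)$ directly with a mixture of two posteriors from a time
$m\le n$. The density of the mixture is a sum of exponentials of convex
functions, so the set where it is at most $1$ is an interval. This observation
replaces the derivative computations of \cite{EW} and \cite{BW}, the smoothing
in \cite{EW}, and the time interpolation and FKG inequality in \cite{BW}. Beyond
basic analysis and Bayes' formula, we use only backward induction for stopping
problems with a finite horizon.

The ingredients have precedents. Convexity of the density ratio of a mixture
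from an exponential family underlies Shaked's two-crossings theorem \cite{Sha};
see also \cite{Wh}. Lemma~\ref{cross} is the classical sign change argument,
compare \cite{KN,KR}. The monotone end values of tangent lines in
Lemma~\ref{step}, and the use of one sign change on each side of $\theta_0$, come
from \cite{EW}. Reading a tangent line as a loss is the usual construction of a
proper scoring rule \cite{Sa}. Keeping a decision fixed while the prior varies
is also a step in \cite{BW}, where both properties are traced to convex or
concave infinitesimal perturbations of the posterior.

Sections~\ref{prelim} and~\ref{embedding} set up the model and recall standard
facts. Section~\ref{concentration} contains the comparison of posteriors, and
Section~\ref{concavity} deduces the theorem from it.

\section{Preliminaries on the exponential family}\label{prelim}

Fix a non-zero $\sigma$-finite measure $\nu$ on $\R$, and put
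\[
B(u):=\log\int_\R e^{ux}\,\nu(dx),\qquad N:=\{u\in\R:B(u)<\infty\}.
\]
By H\"older's inequality, $N$ is an interval and $B$ is convex on $N$. Given
$\Theta=u$, each observation has $\nu$-density $p_u(x):=e^{ux-B(u)}$. The prior
$\mu$ is any probability measure on $N$ that charges both
\[
N^-:=N\cap(-\infty,\theta_0]\qquad\text{and}\qquad N^+:=N\cap(\theta_0,\infty).
\]
By Bayes' formula, the posterior after $n$ observations with sum $y$ is
\begin{equation}\label{post}
\mu_{n,y}(du):=\frac{e^{uy-nB(u)}\,\mu(du)}{\int_N e^{vy-nB(v)}\,\mu(dv)}.
\end{equation}
As in \cite{EW}, these measures are taken to be defined for all $n\ge0$ and
$y\in\R$, that is, the denominator is finite (but see Remark~\ref{domain}). We
write $q(n,y):=\mu_{n,y}(N^+)$.

The first lemma says that an integral decreases when mass is moved to where the
integrand is smaller.

\begin{lemma}\label{cross}
Let $P$ be a finite measure, let $h\ge0$ satisfy $\int(h-1)\,dP=0$, and let $r$
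be measurable with values in $[0,\infty]$. If $r(u)\ge r(v)$ whenever
$h(u)\le1<h(v)$, then $\int rh\,dP\le\int r\,dP$.
\end{lemma}

\begin{proof}
By truncation and monotone convergence, we may take $r$ bounded. Let
$s:=\sup\{r(v):h(v)>1\}$, with $\sup\emptyset:=0$. Then $(r-s)(h-1)\le0$
everywhere, and integration gives the claim.
\end{proof}

\begin{lemma}\label{mlr}
\begin{enumerate}
\item[(i)] If $G:\R\to[0,\infty)$ is non-increasing (non-decreasing), then so is
$u\mapsto\int Gp_u\,d\nu$.
\item[(ii)] For every $n$, the map $q(n,\cdot)$ is strictly increasing from $\R$
onto $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{cross} with $dP=p_u\,d\nu$, $h=p_v/p_u$ and $r=G$,
noting that $h$ is increasing if $v>u$ (decreasing if $v<u$). For (ii), write
\[
\frac{q(n,y)}{1-q(n,y)}
=\frac{\int_{N^+}e^{(u-\theta_0)y-nB(u)}\,\mu(du)}
      {\int_{N^-}e^{(u-\theta_0)y-nB(u)}\,\mu(du)} .
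\]
Both integrals are positive and continuous in $y$. The upper one increases
strictly from $0$ to $\infty$, and the lower one is non-increasing.
\end{proof}

\section{Markovian embedding}\label{embedding}

For $\pi\in(0,1)$, let $y(n,\pi)$ be the solution of $q(n,y)=\pi$. Under
$\P_{n,\pi}$, the parameter $\Theta$ has law $\mu_{n,y(n,\pi)}$, and the future
observations $X_{n+1},X_{n+2},\dots$ are conditionally independent with density
$p_\Theta$. The conditional probability of $H_1$ given the first $k$ of them is
\[
\Pi_{n+k}=q\big(n+k,\ y(n,\pi)+X_{n+1}+\dots+X_{n+k}\big).
\]
The infimum in \eqref{V} is over finite stopping times $\tau\ge0$ of these
observations.

By Lemma~\ref{mlr}(ii), the pair $(n,\Pi_n)$ determines the whole posterior, so
it is a Markov chain. Let $V_k$ be the cost \eqref{V} under the restriction
$\tau\le k$. Backward induction \cite[Chapter~2]{Shi} gives
$V_0(n,\pi)=g(\pi)$ and
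\begin{equation}\label{bellman}
V_{k+1}(n,\pi)=\min\big\{g(\pi),\ c+\E_{n,\pi}[V_k(n+1,\Pi_{n+1})]\big\}.
\end{equation}
Moreover, $V_k\downarrow V$ pointwise, because replacing $\tau$ by
$\tau\wedge k$ adds at most $\P_{n,\pi}(\tau>k)$ to its cost.

\section{Concentration of the posterior}\label{concentration}

From now on, $0\le m\le n$ are integers and
\begin{equation}\label{mix}
\pi=\lambda_1\pi_1+\lambda_2\pi_2,\qquad
\pi_1,\pi_2\in(0,1),\quad \lambda_1,\lambda_2\ge0,\quad \lambda_1+\lambda_2=1 .
\end{equation}

\begin{lemma}\label{key}
If $r:N\to[0,\infty]$ is non-decreasing on $N^-$ and non-increasing on $N^+$,
then
\[
\sum_i\lambda_i\,\E_{m,\pi_i}[r(\Theta)]\le\E_{n,\pi}[r(\Theta)] .
\]
\end{lemma}

\begin{proof}
Put $y:=y(n,\pi)$ and $y_i:=y(m,\pi_i)$. By \eqref{post}, the density of
$\sum_i\lambda_i\mu_{m,y_i}$ with respect to $P:=\mu_{n,y}$ is
\[
h(u)=\sum_i C_i\,e^{(y_i-y)u+(n-m)B(u)}
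\]
with constants $C_i\ge0$. Thus $h$ is convex. By \eqref{mix}, both measures give
mass $\pi$ to $N^+$, so
\[
\int_{N^-}(h-1)\,dP=\int_{N^+}(h-1)\,dP=0 .
\]
Hence the interval $\{h\le1\}$ meets both $N^-$ and $N^+$. It follows that if
$u,v$ lie in the same one of these two sets and $h(u)\le1<h(v)$, then $u$ is
closer to $\theta_0$ than $v$ is, so that $r(u)\ge r(v)$. Now apply
Lemma~\ref{cross} on $N^-$ and on $N^+$, and add.
\end{proof}

The concentration result \cite[Theorem~4.1]{EW} is a special case.

\begin{corollary}
For $a<\theta_0<b$, both $\P_{n,\pi}(\Theta\le a)$ and $\P_{n,\pi}(\Theta>b)$
are non-increasing in $n$.
\end{corollary}

\begin{proof}
Take $\pi_1=\pi_2$, and $r=\ind_{(a,\infty)}$ or $r=\ind_{(-\infty,b]}$.
\end{proof}

\section{Concavity and monotonicity in time}\label{concavity}

We first pass from functions of $\Theta$ to concave functions of the next
posterior probability.

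\begin{lemma}\label{step}
If $f:(0,1)\to[0,\infty)$ is concave, then
\[
\sum_i\lambda_i\,\E_{m,\pi_i}[f(\Pi_{m+1})]\le\E_{n,\pi}[f(\Pi_{n+1})] .
\]
\end{lemma}

\begin{proof}
Let $\ell_z$ be the right tangent line of $f$ at $z\in(0,1)$. Then
$\ell_z(z)=f(z)$ and $\ell_z\ge f$, so $\ell_z\ge0$ on $[0,1]$. For $z<w$, the
affine function $\ell_w-\ell_z$ is non-negative at $z$ and non-positive at $w$,
hence non-negative at $0$ and non-positive at $1$. Thus $\ell_z(0)$ is
non-decreasing in $z$, and $\ell_z(1)$ is non-increasing.

Put $z(x):=q(n+1,y(n,\pi)+x)$. For an arbitrary starting point $(j,\pi')$, let
$X$ denote the next observation, and consider the loss
$L:=\ell_{z(X)}(\ind_{\{\Theta>\theta_0\}})$. Its conditional mean given
$\Theta=u$ is
\[
r(u):=\int_\R\ell_{z(x)}(\ind_{\{u>\theta_0\}})\,p_u(x)\,\nu(dx).
\]
This function does not depend on $(j,\pi')$, and by Lemma~\ref{mlr} it is
non-decreasing on $N^-$ and non-increasing on $N^+$. Since each $\ell_z$ is
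affine, the conditional mean of $L$ given $X$ is $\ell_{z(X)}(\Pi_{j+1})$.
Therefore
\[
\E_{j,\pi'}[f(\Pi_{j+1})]\le\E_{j,\pi'}[\ell_{z(X)}(\Pi_{j+1})]
=\E_{j,\pi'}[r(\Theta)] .
\]
Equality holds for $(j,\pi')=(n,\pi)$, since then $\Pi_{n+1}=z(X)$. By
Lemma~\ref{key},
\[
\sum_i\lambda_i\,\E_{m,\pi_i}[f(\Pi_{m+1})]
\le\sum_i\lambda_i\,\E_{m,\pi_i}[r(\Theta)]
\le\E_{n,\pi}[r(\Theta)]=\E_{n,\pi}[f(\Pi_{n+1})].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm}
For all $m\le n$ and all convex combinations \eqref{mix},
\begin{equation}\label{main}
\lambda_1V(m,\pi_1)+\lambda_2V(m,\pi_2)\le V(n,\pi).
\end{equation}
In particular, $V(n,\pi)$ is concave in $\pi$ (take $m=n$) and non-decreasing in
$n$ (take $\pi_1=\pi_2$).
\end{theorem}

\begin{proof}
Since $V_k\downarrow V$, it is enough to prove the statement for each $V_k$. It
holds for $V_0$ because $g$ is concave. If it holds for $V_k$, then
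$f:=V_k(n+1,\cdot)$ is concave and $0\le V_k(m+1,\cdot)\le f$. By
\eqref{bellman} and Lemma~\ref{step},
\begin{align*}
\sum_i\lambda_iV_{k+1}(m,\pi_i)
&\le\min\Big\{\sum_i\lambda_i\,g(\pi_i),\
   c+\sum_i\lambda_i\,\E_{m,\pi_i}[f(\Pi_{m+1})]\Big\}\\
&\le\min\big\{g(\pi),\ c+\E_{n,\pi}[f(\Pi_{n+1})]\big\}
 =V_{k+1}(n,\pi).\qedhere
\end{align*}
\end{proof}

\begin{corollary}
The continuation set $\{\pi\in(0,1):V(n,\pi)<g(\pi)\}$ equals
$(b_1(n),b_2(n))$, where $b_1\le\frac12$ is non-decreasing and $b_2\ge\frac12$
is non-increasing.
\end{corollary}

\begin{proof}
As $V(n,\cdot)$ is concave and non-negative, it is continuous, $V(n,\pi)/\pi$ is
non-increasing in $\pi$, and $V(n,\pi)/(1-\pi)$ is non-decreasing. The sets
$\{\pi:V(n,\pi)<\pi\}$ and $\{\pi:V(n,\pi)<1-\pi\}$ thus have the forms
$(b_1(n),1)$ and $(0,b_2(n))$, and $V\le g$ gives $b_1\le\frac12\le b_2$. Both
sets shrink as $n$ grows, and their intersection is the continuation set.
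\end{proof}

\begin{remark}
For convex $\varphi:[0,1]\to\R$, Lemma~\ref{step} with $\pi_1=\pi_2$ and
$f=\max\varphi-\varphi$ gives
$\E_{m,\pi}[\varphi(\Pi_{m+1})]\ge\E_{n,\pi}[\varphi(\Pi_{n+1})]$. This is the
convex order comparison postulated in \cite[Assumption~5.1]{EW} and established
in \cite{BW}. Together with Theorem~\ref{thm}, it contains Theorems~5.2 and~5.3
and Conjecture~6.1 of \cite{EW}.
\end{remark}

\begin{remark}\label{domain}
Finiteness of the denominator in \eqref{post} for all $y$ served only to define
$V(n,\cdot)$ on all of $(0,1)$. Suppose instead that it is finite exactly on an
interval $I_n$, which $q(n,\cdot)$ still maps onto $(0,1)$. For $y\in I_n$,
Tonelli's theorem gives $y+x\in I_{n+1}$ for $\nu$-almost every $x$. The
function $z$ in Lemma~\ref{step} is then defined and increasing on an interval
of full $\nu$-measure, and the proofs are unchanged.
\end{remark}

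\end{document}
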